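\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[cmtip,matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\DC}{\D(\CC)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vir}{\mathfrak{vir}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hh}{\tfrac{1}{2}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\Ad}{\on{Ad}}
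\newcommand{\pr}{\on{pr}}
\newcommand{\tr}{\on{tr}}
\newcommand{\Vect}{\on{Vect}}
\newcommand{\Diff}{\on{Diff}}
\newcommand{\DZ}{\Diff_\Z(\wt\CC)}
\newcommand{\PSL}{\on{PSL}}
\newcommand{\SL}{\on{SL}}
\newcommand{\RP}{\R\!\on{P}}

\begin{document}
\sloppy

\title[On the Virasoro Morita equivalence]{On the Morita equivalence for the\\ coadjoint Virasoro action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Alekseev and Meinrenken, the space of developing maps on a circle is a Morita equivalence between a symplectic groupoid over $\vir^*_1(S^1)$ and a quasi-symplectic groupoid over an open subset of $\wt{\SL}(2,\R)$. We give a short, self-contained proof. Its main point is that the 2-form on this space is uniquely determined by its two momentum map conditions, and that these conditions imply all of its other properties.
\end{abstract}

\maketitle
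\tableofcontents

\section{Introduction}
Let $\CC$ be an oriented circle, with no preferred parametrization. The Hill operators on $\CC$ make up the level $1$ hyperplane $\vir^*_1(\CC)$ in the smooth dual of the Virasoro algebra. The orbits of the diffeomorphism group on this hyperplane are known from the work of Lazutkin-Pankratova \cite{laz}, Goldman \cite{gol}, Kirillov \cite{kir}, Segal \cite{seg}, and Witten \cite{wit}. Goldman and Segal match them with the conjugacy classes in an open subset $\wt G_+$ of the universal cover of $G=\PSL(2,\R)$. The link is the space $\DC$ of \emph{developing maps}, that is, of ratios of solutions of Hill equations. A developing map $\gamma$ has a Hill operator $p(\gamma)$ and a lifted monodromy $q(\gamma)$.

Alekseev and Meinrenken \cite{am} refined this bijection to a Morita equivalence of quasi-symplectic groupoids, as defined by Xu \cite{xu}:
\begin{equation}\label{eq:diagram}
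\xymatrix{ (\G_1,\omega_1) \ar[d]<2pt>\ar@<-2pt>[d]& (\DC,\varpi)\ar[dl]^{p}\ar[dr]_{q} & (\G_2,\omega_2) \ar[d]<2pt>\ar@<-2pt>[d]\\
\vir^*_1(\CC) & & \wt G_+ }
\end{equation}
The groupoid on the left integrates the Poisson structure of $\vir^*_1(\CC)$, and the one on the right integrates the Cartan-Dirac structure. The core of their result is the 2-form $\varpi$. It does not depend on a parametrization, it is invariant under $G$ and under diffeomorphisms, its differential is the pullback of the Cartan 3-form, and it satisfies a momentum map condition for each of the two actions.

The proof in \cite{am} defines $\varpi$ as an integral with a boundary term, shows that the base point does not matter, and identifies the result with the pullback of a 2-form for the loop group under the Drinfeld-Sokolov embedding \cite{ds}. The properties of the loop group form are taken from \cite{ati}; see also \cite{amm}. Khazaeipoul \cite{kha} extends the theorem to operators of higher order, again by reduction from the loop group. For an elliptic analogue of the loop group form, he verifies the corresponding identities one at a time by calculation \cite{kha2}.

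In this article, we prove the theorem of \cite{am} by showing that \emph{only the two momentum map conditions need to be checked}. Diffeomorphisms act transitively on the fibers of $q$, and generic conjugacy classes are surfaces in a 3-dimensional group. Hence the generic orbits of the two groups together have codimension one in $\DC$, and a form of degree at least $2$ is determined by its contractions with the generating vector fields. In degree $2$, this gives the uniqueness of $\varpi$, and with it naturality and invariance. In degree $3$, it gives $\dd\varpi$. For existence we may therefore use any formula, however non-invariant it looks, and we choose one from which both conditions can be read off (Equation \eqref{eq:varpi}). We also replace the case-by-case study of $q$ in \cite{am} with a single local normal form. As a result, the proof needs no loop groups, no Drinfeld-Sokolov reduction, no identities for Schwarzian derivatives, and no list of conjugacy classes.

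Several ingredients are borrowed. Determining a 2-form and its differential from the momentum map condition is familiar for \emph{transitive} actions, such as coadjoint orbits and conjugacy classes \cite[Section 3]{amm}; our observation is that it applies to $\DC$. Formula \eqref{eq:varpi} is an asymmetric rewriting of the loop group form of \cite{amm,ati}, evaluated on fundamental matrices as in \cite{am}, although we use no results about that form. The local sections of $q$ are a variant of those in \cite[Proposition 2.2]{kha}, and the construction of $(\G_1,\omega_1)$ by descent is that of \cite{am}. The codimension argument is special to rank one, and does not cover the higher order operators of \cite{kha}.

Infinite-dimensional spaces will be Fr\'echet manifolds, and `symplectic' is meant in the weak sense. From the general theory \cite{km} we need only the Cartan calculus, and the fact that a map of Fr\'echet manifolds is smooth if it takes smooth curves to smooth curves.

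Section \ref{sec:vir} fixes notation, and Section \ref{sec:dev} describes the maps $p$ and $q$. Section \ref{sec:mor} states the properties of $\varpi$ and deduces the Morita equivalence. These properties are proved in Section \ref{sec:form}. The appendix recalls Xu's definition, along with a standard identity for action groupoids.

\section{Hill operators and conjugacy classes}\label{sec:vir}
Write $\CC=\wt\CC/\Z$, where $\wt\CC$ is a universal cover, and let $\kappa$ be the generator of $\Z$ that moves points in the positive direction. Let $\DZ$ be the group of diffeomorphisms of $\wt\CC$ commuting with $\kappa$. Our convention for generating vector fields is
\[ X_M|_m=\frac{\partial}{\partial t}\Big|_{t=0}\exp(-tX)\cdot m .\]
Accordingly, the Lie algebra of $\DZ$ is $\Vect(\CC)$, with $\exp(-tv)$ the flow of $v$.

\subsection{Hill operators}
We recall some standard facts; see \cite{ovs,seg}. A \emph{Hill operator} is a formally self-adjoint second order operator $L$ with principal symbol $1$, taking $-\hh$-densities on $\CC$ to $\frac32$-densities. In a parametrization $\CC\cong S^1=\R/\Z$, it reads $Lu=u''+Tu$ with a periodic potential $T$. The Wronskian of two $-\hh$-densities is a function that does not depend on the parametrization. The Hill operators form an affine space $\vir^*_1(\CC)$ over the quadratic differentials, and diffeomorphisms act on it by conjugation. Pairing quadratic differentials with vector fields, we obtain closed 1-forms
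\[ \alpha_1(v)=\int_\CC (\dd L)\,v\ \in\Omega^1(\vir^*_1(\CC)),\qquad v\in\Vect(\CC).\]
The map $\alpha_1$ is equivariant under diffeomorphisms. By \eqref{eq:omegaalpha}, it defines the canonical 2-form $\omega_{can}$ on the action groupoid
\[ \wt\G_1=\DZ\ltimes\vir^*_1(\CC).\]
This is the standard symplectic groupoid of the Poisson structure on $\vir^*_1(\CC)$.

\subsection{The conjugation action}
Let $G=\PSL(2,\R)$, with the metric $\la X,Y\ra=\tr(XY)$ on its Lie algebra $\g$ (see Remark \ref{rem:constants}). Identify $\RP(1)=\R/\pi\Z$ by $t\mapsto(\sin t:\cos t)$. The universal cover $\wt G=\wt{\SL}(2,\R)$ is the group of all lifts of elements of $G$ to diffeomorphisms of $\R$. Its center consists of the translations by $\pi\Z$. Put
\[ O_h=\{t\in\R\,|\ h\cdot t>t\},\qquad \wt G_+=\{h\in\wt G\,|\ O_h\neq\emptyset\}.\]
The subset $\wt G_+$ is open, and invariant under the conjugation action of $G$. In terms of the Maurer-Cartan forms, let
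\[ \eta=\tfrac1{12}\la\theta^L,[\theta^L,\theta^L]\ra,\qquad
\alpha_2(X)=\hh\la\theta^L+\theta^R,X\ra,\qquad X\in\g .\]
The map $\alpha_2$ is equivariant, and
\begin{equation}\label{eq:eta}
\iota(X_{\wt G})\eta=-\dd\alpha_2(X).
\end{equation}
By \eqref{eq:omegaalpha}, $\alpha_2$ defines a 2-form $\omega_2$ on $\G_2=G\ltimes\wt G_+$. This is the quasi-symplectic groupoid of the Cartan-Dirac structure, with 3-form $\eta$ \cite{amm,bcwz,xu}.

\section{Developing maps}\label{sec:dev}
A \emph{developing map} is an orientation preserving local diffeomorphism $\gamma\colon\wt\CC\to\RP(1)$ such that $\gamma\circ\kappa$ differs from $\gamma$ by an element of $G$. The space $\DC$ of such maps carries commuting actions of $G$ and $\DZ$,
\[ (g\cdot\gamma)(x)=g\cdot\gamma(x),\qquad \FF\cdot\gamma=\gamma\circ\FF^{-1}.\]
Write $\gamma=(\sin\phi:\cos\phi)$. We call $\phi\colon\wt\CC\to\R$ an \emph{angle function}; it is unique up to $\pi\Z$. It satisfies $\phi\circ\kappa=h\cdot\phi$ for a unique $h\in\wt G$, the \emph{lifted monodromy} $q(\gamma)$. The map $q$ is $\DZ$-invariant and $G$-equivariant. For calculations in this section, we take $\CC=S^1$.

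\subsection{The map $p$}\label{subsec:p}
Up to sign, $\gamma$ has a unique lift $u\colon\R\to\R^2$ with $\det(u',u)=1$, namely
\begin{equation}\label{eq:u} u=(\phi')^{-1/2}\,(\sin\phi,\ \cos\phi)^\top.\end{equation}
Let $U$ be the matrix with columns $u',u$, regarded as a path in $G$. Since $\det(u'',u)=0$, we have $u''+Tu=0$ for some function $T$. Together with the uniqueness of the lift, this gives
\begin{equation}\label{eq:U}
U'=U\begin{pmatrix}0&1\\-T&0\end{pmatrix},\qquad U(x+1)=h\,U(x).
\end{equation}
In particular, $T$ is periodic, and so defines a Hill operator $p(\gamma)$. Regarding $u$ as a pair of $-\hh$-densities, we see that $p$ does not depend on the parametrization. Thus $p$ is $\DZ$-equivariant.

Conversely, for any periodic $T$ and any initial value $U(0)$, the solution of the differential equation in \eqref{eq:U} defines a developing map. Hence $\gamma\mapsto(U(0),T)$ is a bijection
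\begin{equation}\label{eq:triv} \DC\cong G\times\vir^*_1(\CC),\end{equation}
which makes $\DC$ a Fr\'echet manifold and $p$ a principal $G$-bundle. Since solutions of differential equations depend smoothly on parameters, a curve $\gamma_t$ in $\DC$ is smooth if and only if $\gamma_t(x)$ is smooth in $(t,x)$. It follows that the manifold structure is independent of the parametrization, and that $q$ and the two actions are smooth.

\subsection{The map $q$}
\begin{lemma}\label{lem:range}
The range of an angle function with lifted monodromy $h$ is a component of $O_h$. Any two components of $O_h$ differ by a translation in $\pi\Z$.
\end{lemma}
\begin{proof}
The range of $\phi$ is an open interval, contained in $O_h$ since $h\cdot\phi(x)=\phi(x+1)>\phi(x)$. It is mapped onto itself by $h$, so its finite end points are fixed by $h$. This proves the first claim. For the second, we may assume $O_h\ne\emptyset,\R$. Then the $\pi$-periodic function $h\cdot t-t$ has a zero, and $h$ is not central. The zeroes project to eigenlines of $h$, so there are at most two modulo $\pi$. If there are two, with eigenvalues $\lambda^{\pm1}$, then $h$ has derivatives $\lambda^{\mp2}\neq1$ at these points, and the function changes sign at both. In either case, $O_h/\pi\Z$ is a single arc.
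\end{proof}

\begin{proposition}\label{prop:q}
The image of $q$ is $\wt G_+$. Every $h_0\in\wt G_+$ has an open neighborhood $W$ with a smooth section $s\colon W\to\DC$ of $q$, such that
\begin{equation}\label{eq:chart}
\DZ\times W\to q^{-1}(W),\qquad(\FF,h)\mapsto\FF\cdot s(h)
\end{equation}
is a surjective local diffeomorphism. In particular, $q$ is a submersion, its fibers are the $\DZ$-orbits, and $\ker(Tq)$ consists of the generating vectors $v_\D$ for $v\in\Vect(\CC)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:range}, $q$ takes values in $\wt G_+$. Given $h_0$ and $t\in O_{h_0}$, choose a smooth function $\psi$ on $[0,1]$ with $\psi'>0$, equal to $t+x$ near $x=0$ and to $h_0\cdot(t+x-1)$ near $x=1$. Let $\chi$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$. For $h=\exp(X)h_0$ with $X\in\g$ small, the function
\[ \phi_h(x)=\exp(\chi(x)X)\cdot\psi(x)\]
has positive derivative, and equals $t+x$ near $0$ and $h\cdot(t+x-1)$ near $1$. It therefore extends to an angle function with lifted monodromy $h$. This defines $s$.

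Suppose $q(\gamma)=h\in W$. By Lemma \ref{lem:range}, $\gamma$ has an angle function $\phi$ with the same range as $\phi_h$. The diffeomorphism
\begin{equation}\label{eq:inverse} \FF=\phi^{-1}\circ\phi_{q(\gamma)}\end{equation}
commutes with $\kappa$, and $\gamma=\FF\cdot s(h)$. This proves surjectivity. Moreover, every pre-image $(\FF,h)$ of $\gamma$ arises in this way, with $\phi=\phi_h\circ\FF^{-1}$. Now let $\gamma$ vary, with $\phi$ depending continuously on $\gamma$. The condition $\phi(0)\in\phi_{q(\gamma)}(\R)$ is open, and by Lemma \ref{lem:range} it forces the two ranges to agree. Hence \eqref{eq:inverse} defines a local inverse to \eqref{eq:chart}. By the ordinary implicit function theorem, this inverse takes smooth curves to smooth curves.
\end{proof}

\section{The Morita equivalence}\label{sec:mor}
\subsection{Groupoids}\label{subsec:groupoids}
By Proposition \ref{prop:q}, the fiber product $\D^{[2]}=\DC\times_{\wt G_+}\DC$ is a manifold, and the map
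\begin{equation}\label{eq:a}
\DZ\times\DC\to\D^{[2]},\qquad(\FF,\gamma)\mapsto(\FF\cdot\gamma,\gamma)
\end{equation}
is a surjective local diffeomorphism. Indeed, in the charts \eqref{eq:chart} it becomes $(\FF,\FF_2,h)\mapsto(\FF\FF_2,\FF_2,h)$. Let
\[ \G_1=\D^{[2]}/G\rra\vir^*_1(\CC),\]
with target $p(\gamma_1)$ and source $p(\gamma_2)$ for the class $[\gamma_1,\gamma_2]$, and with product $[\gamma_1,\gamma_2][\gamma_2,\gamma_3]=[\gamma_1,\gamma_3]$. The $G$-actions on both sides of \eqref{eq:a} are principal, being trivialized by \eqref{eq:triv} for the second factor. Thus $\G_1$ is a Lie groupoid, and \eqref{eq:a} descends to a groupoid morphism
\[ \Pi\colon\wt\G_1\to\G_1,\]
which is again a surjective local diffeomorphism.

\begin{remark}
The kernel of $\Pi$ at $p(\gamma)$ consists of the solutions $\FF$ of $\phi\circ\FF=\phi+n\pi$, $n\in\Z$. By Lemma \ref{lem:range}, it is infinite cyclic if $q(\gamma)$ has no fixed point on $\R$, since $\phi$ is then onto. Otherwise $\phi$ is bounded, and the kernel is trivial.
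\end{remark}

The groupoids $\G_1$ and $\G_2$ act on $\DC$ from the left and from the right, by
\[ [\gamma_1,\gamma_2]\cdot\gamma_2=\gamma_1,\qquad (g\cdot\gamma)\cdot(g,q(\gamma))=\gamma .\]
These actions commute. Since $p$ is a principal $G$-bundle, their domains are
\begin{equation}\label{eq:domains}
\begin{split}
\G_1\times_{\vir^*_1(\CC)}\DC&\cong\D^{[2]},\\
\DC\times_{\wt G_+}\G_2&\cong G\times\DC\cong\DC\times_{\vir^*_1(\CC)}\DC.
\end{split}
\end{equation}
That is, both actions are principal, with quotient maps $q$ and $p$. So $\DC$ is a Morita equivalence of the underlying Lie groupoids.

\subsection{The 2-form $\varpi$}
The next three statements are Theorem 4.3, Corollary 4.4, and Theorem 4.5 of \cite{am}, with uniqueness added.

\begin{theorem}\label{th:varpi}
There is a unique 2-form $\varpi\in\Omega^2(\DC)$ such that
\begin{equation}\label{eq:moment}
\iota(X_\D)\varpi=q^*\alpha_2(X),\qquad \iota(v_\D)\varpi=-p^*\alpha_1(v)
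\end{equation}
for all $X\in\g$ and $v\in\Vect(\CC)$. It has the following properties:
\begin{enumerate}
\item[(a)] $\varpi$ is natural: every $\Z$-equivariant diffeomorphism $\wt\CC_1\to\wt\CC_2$ identifies the forms on $\D(\CC_1)$ and $\D(\CC_2)$. In particular, $\varpi$ is $\DZ$-invariant.
\item[(b)] $\varpi$ is $G$-invariant.
\item[(c)] $\dd\varpi=q^*\eta$.
\end{enumerate}
\end{theorem}

We give the proof in Section \ref{sec:form}, using only Sections \ref{sec:vir} and \ref{sec:dev}.

\begin{corollary}\label{cor:omega}
There is a multiplicative symplectic form $\omega_1$ on $\G_1$ with $\Pi^*\omega_1=\omega_{can}$. Thus $(\G_1,\omega_1)$ is a symplectic groupoid integrating the Poisson structure on $\vir^*_1(\CC)$.
\end{corollary}
\begin{proof}
Consider $\pr_1^*\varpi-\pr_2^*\varpi$ on $\D^{[2]}$. Since $q\circ\pr_1=q\circ\pr_2$, Theorem \ref{th:varpi} shows that this form is closed and $G$-basic. It descends to a closed 2-form $\omega_1$ on $\G_1$, which is multiplicative because the differences telescope. Lemma \ref{lem:action}, applied to the $\DZ$-action and the form $\varpi$, says that the pullback of $\pr_1^*\varpi-\pr_2^*\varpi$ under \eqref{eq:a} is $(\on{id}\times p)^*\omega_{can}$. Hence $\Pi^*\omega_1=\omega_{can}$.

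It remains to see that $\omega_{can}$ is nondegenerate. Let $(v,w)$ be in its kernel, in the notation of \eqref{eq:omegaalpha}. Pairing with all vectors $(0,z)$ gives $v=0$, and pairing with all vectors $(v_1,0)$ then gives $w=0$.
\end{proof}

\begin{theorem}\label{th:morita}
The pair $(\DC,\varpi)$ is a Morita equivalence between the quasi-symplectic groupoids $(\G_1,\omega_1)$ and $(\G_2,\omega_2)$.
\end{theorem}
\begin{proof}
We check conditions (i)--(iii) from the appendix. Condition (i) may be verified for each action separately, using \eqref{eq:domains}. For $\G_1$, it is the definition of $\omega_1$. For $\G_2$, it reads
\[ \pr^*\varpi=\A^*\varpi+(\on{id}\times q)^*\omega_2\]
on $G\times\DC$, where $\A(g,\gamma)=g\cdot\gamma$ and $\pr(g,\gamma)=\gamma$. This is Lemma \ref{lem:action} for the $G$-action and the form $-\varpi$. Condition (ii) is Theorem \ref{th:varpi}(c).

For (iii), let $\xi\in\ker(\varpi)$ at a point with lifted monodromy $h$. The second equation in \eqref{eq:moment} gives $Tp(\xi)=0$, so $\xi=X_\D$ for some $X\in\g$. Since $q$ is a submersion, the first equation gives $\Ad_hX=-X$. If also $Tq(\xi)=0$, then $\Ad_hX=X$, and hence $X=0$.
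\end{proof}

\section{Construction of the 2-form}\label{sec:form}
\subsection{Uniqueness and its consequences}
\begin{lemma}\label{lem:rigid}
Let $\beta\in\Omega^k(\DC)$ with $k\ge2$. If $\iota(X_\D)\beta=0$ and $\iota(v_\D)\beta=0$ for all $X\in\g$ and $v\in\Vect(\CC)$, then $\beta=0$.
\end{lemma}
\begin{proof}
Suppose $h=q(\gamma)$ is not central. By Proposition \ref{prop:q}, the quotient of $T_\gamma\DC$ by the span of all $X_\D$ and $v_\D$ is the normal space to the conjugacy class of $h$. Its dimension is that of $\ker(\Ad_h-1)$. This equals $1$, since a non-scalar $2\times2$ matrix commutes only with linear combinations of itself and the identity. Thus $\beta_\gamma$ descends to an alternating $k$-form on a line, and so vanishes. Such points $\gamma$ are dense, because $q$ is a submersion and the center of $\wt G$ is discrete.
\end{proof}

\begin{proposition}\label{prop:formal}
At most one 2-form $\varpi$ satisfies \eqref{eq:moment}. Any such form has properties \textup{(a)--(c)} of Theorem \ref{th:varpi}.
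\end{proposition}
\begin{proof}
Uniqueness is Lemma \ref{lem:rigid} for $k=2$. The maps $p,q,\alpha_1,\alpha_2$ are defined without choices and are equivariant for both actions. Hence the pullback of a solution of \eqref{eq:moment} under an element of $G$, or under a $\Z$-equivariant diffeomorphism, is again a solution. By uniqueness, this proves (a) and (b). Invariance, Cartan's formula, and \eqref{eq:eta} now give
\[ \iota(X_\D)\dd\varpi=-q^*\dd\alpha_2(X)=\iota(X_\D)q^*\eta,\qquad
\iota(v_\D)\dd\varpi=p^*\dd\alpha_1(v)=0=\iota(v_\D)q^*\eta .\]
Lemma \ref{lem:rigid}, applied to $\dd\varpi-q^*\eta$, proves (c).
\end{proof}

\subsection{Existence}
Choose any parametrization $\CC\cong S^1$. In the notation of Section \ref{subsec:p}, define 1-forms on $\DC$ by
\[ \Theta=-\frac{\dd\phi}{\phi'},\qquad \Xi=-(\dd U)U^{-1},\qquad \vartheta=q^*\theta^L=h^{-1}\dd h .\]
The first two depend on $x\in\R$. We indicate evaluation on a tangent vector by a subscript. For all tangent vectors $\xi,\zeta$ at $\gamma$,
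\begin{equation}\label{eq:variation}
\Xi_\xi(1)=\Ad_h\big(\Xi_\xi(0)-\vartheta_\xi\big),\qquad
\la\Xi_\xi',\Xi_\zeta\ra=(\dd T)_\xi\,\Theta_\zeta .
\end{equation}
The first identity is the differential of $U(1)=hU(0)$. For the second, the differential equation in \eqref{eq:U} gives
\[ \Xi'=\dd T\ \,U\begin{pmatrix}0&0\\1&0\end{pmatrix}U^{-1}.\]
So $\la\Xi'_\xi,\Xi_\zeta\ra$ is $(\dd T)_\xi$ times the upper right entry of $-U^{-1}(\dd U)_\zeta$. This entry is the coefficient of $u'$ when $-(\dd u)_\zeta$ is written in the basis $u',u$. By \eqref{eq:u}, it equals $\Theta_\zeta$.

\begin{proof}[Proof of Theorem \ref{th:varpi}]
By Proposition \ref{prop:formal}, it suffices to exhibit one 2-form satisfying \eqref{eq:moment}. Put
\begin{equation}\label{eq:varpi}
\varpi(\xi,\zeta)=\int_0^1(\dd T)_\xi\,\Theta_\zeta\ dx+\big\la\,\Xi_\xi(0)-\hh\vartheta_\xi,\ \vartheta_\zeta\big\ra .
\end{equation}
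This is smooth and bilinear. It is alternating: for $\zeta=\xi$ the integrand is the derivative of $\hh\la\Xi_\xi,\Xi_\xi\ra$, by \eqref{eq:variation}, and so
\[ \varpi(\xi,\xi)=\hh\big\la\Xi_\xi(1),\Xi_\xi(1)\big\ra-\hh\big\la\Xi_\xi(0)-\vartheta_\xi,\ \Xi_\xi(0)-\vartheta_\xi\big\ra=0 .\]
For $\zeta=v_\D$ we have $\Theta_\zeta=v$ and $\vartheta_\zeta=0$, so that only the integral remains:
\[ \varpi(\xi,v_\D)=\int_0^1(\dd T)_\xi\,v\ dx=(p^*\alpha_1(v))(\xi).\]
For $\xi=X_\D$ we have $(\dd T)_\xi=0$, $\Xi_\xi=X$, and $\vartheta_\xi=X-\Ad_{h^{-1}}X$, so that only the boundary term remains:
\[ \varpi(X_\D,\zeta)=\hh\la X+\Ad_{h^{-1}}X,\vartheta_\zeta\ra=(q^*\alpha_2(X))(\zeta).\qedhere\]
\end{proof}

\subsection{Comparison of formulas}
The proof is now complete. We end by matching $\varpi$ with the expression in \cite{am}.

\begin{remark}\label{rem:formula}
Skew-symmetrizing \eqref{eq:varpi} gives $2\varpi=\int_0^1\dd T\wedge\Theta\ dx+\la\Xi(0),\vartheta\ra$. By \eqref{eq:U} and \eqref{eq:variation}, the boundary term equals $-\la N(0),N(1)\ra$ for $N=-U^{-1}\dd U$. Write $-\dd u=\Theta u'+b\,u$. Differentiating in $x$ and using $\tr(N)=0$, we find $b=-\hh\Theta'$ and
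\[ N=\begin{pmatrix}\hh\Theta'&\Theta\\-\hh\Theta''-T\Theta&-\hh\Theta'\end{pmatrix}.\]
With subscripts now denoting values at $x=0,1$, it follows that
\[ 2\varpi=\int_0^1\dd T\wedge\Theta\ dx+2T_0\,\Theta_0\wedge\Theta_1
+\hh\big(\Theta_0''\wedge\Theta_1-\Theta_0'\wedge\Theta_1'+\Theta_0\wedge\Theta_1''\big).\]
The expression in \cite[Section 4.6]{am} is the negative of the right hand side. So the two forms agree up to a constant, which is fixed by \eqref{eq:moment}.
\end{remark}

\begin{remark}\label{rem:constants}
Our normalization of \eqref{eq:moment} is that of \cite{kha}. Multiplying $\varpi,\alpha_1,\alpha_2,\eta$ by a common nonzero constant gives the results for every other invariant metric on $\g$. The preprint version of \cite{am} uses the metric $2\tr(XY)$ together with the unscaled $\alpha_1$; a factor of $2$ has to be inserted there. To see this, take $\gamma_a=(\sin ax:\cos ax)$ with $a>0$, so that $T=a^2$ and $h=\exp(aJ)$ for $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. At $\gamma_a$, the generating vectors of $X=aJ$ and $v=\partial/\partial x$ coincide. Evaluating the two equations \eqref{eq:moment} on $\partial\gamma_a/\partial a$ gives $a\la J,J\ra=-2a$, which singles out the metric $\tr(XY)$.
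\end{remark}

\appendix
\section{Quasi-symplectic groupoids}
\subsection{Action groupoids}
Let a Lie group $K$ act on $M$, and let $\alpha\colon\mathfrak{k}\to\Omega^1(M)$ be an equivariant linear map with $\iota(X_M)\alpha(X)=0$. The action groupoid $K\ltimes M$ has source $\sz(k,m)=m$ and target $\tz(k,m)=k\cdot m$. Using the left trivialization of $TK$, write its tangent vectors as pairs $(X,w)\in\mathfrak{k}\times TM$. The 2-form associated with $\alpha$ is \cite[Section 6.4]{bcwz}
\begin{equation}\label{eq:omegaalpha}
\omega_\alpha\big((X,w),(Y,z)\big)=\alpha(X)(z)-\alpha(Y)(w)+\alpha(Y)(X_M).
\end{equation}

\begin{lemma}\label{lem:action}
Let $P$ be a $K$-manifold, with an equivariant map $\Phi\colon P\to M$ and an invariant 2-form $\sigma$ such that $\iota(X_P)\sigma=-\Phi^*\alpha(X)$. Then the action map $\A$ and the projection $\pr\colon K\times P\to P$ satisfy
\[ \A^*\sigma-\pr^*\sigma=(\on{id}\times\Phi)^*\omega_\alpha .\]
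\end{lemma}
\begin{proof}
The tangent map of $\A$ at $(k,y)$ takes $(X,w)$ to $k_*(w-X_P)$. By invariance, the left hand side evaluates on $(X,w),(Y,z)$ to
\[ \sigma(w-X_P,z-Y_P)-\sigma(w,z)=-\sigma(X_P,z)+\sigma(Y_P,w)-\sigma(Y_P,X_P).\]
By the assumption on $\iota(X_P)\sigma$, these are the three terms of \eqref{eq:omegaalpha}.
\end{proof}

\subsection{Morita equivalence}
Let $(\G_i\rra M_i,\omega_i)$, $i=1,2$, be quasi-symplectic groupoids, with closed 3-forms $\eta_i$ on $M_i$ and $\dd\omega_i=\sz^*\eta_i-\tz^*\eta_i$. For a symplectic groupoid, $\eta_i=0$. We use Xu's definition \cite{xu} in the form given in \cite[Appendix A]{am}. A \emph{Morita equivalence} is a manifold $Q$ with surjective submersions $J_i\colon Q\to M_i$, a left $\G_1$-action along $J_1$, and a commuting right $\G_2$-action along $J_2$. The two actions are required to be principal, with quotient maps $J_2$ and $J_1$, respectively. In addition, $Q$ carries a 2-form $\varpi$ such that:
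\begin{enumerate}
\item[(i)] the pullback of $\varpi$ under the bi-action $\G_1\times_{M_1}Q\times_{M_2}\G_2\to Q$ is $\pr_{\G_1}^*\omega_1+\pr_Q^*\varpi+\pr_{\G_2}^*\omega_2$;
\item[(ii)] $\dd\varpi=J_2^*\eta_2-J_1^*\eta_1$;
\item[(iii)] $\ker(\varpi)\cap\ker(TJ_1)\cap\ker(TJ_2)=0$.
\end{enumerate}

\end{document}
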